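\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathfrak H}
\newcommand{\cS}{\mathcal S}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dtv}{d_{\rm TV}}

\title{\bf Sharp rates for asymptotic independence\\ on Wiener chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F_1,\dots,F_d$ be multiple Wiener--It\^o integrals of unit variance and largest order $q\ge2$, and let $\Delta=\sum_{i<j}\Cov(F_i^2,F_j^2)$. We prove that the total variation distance between their joint law and the product of their laws is at most $C\Delta^{1/\max(q,4)}$, and that this rate is attained for every choice of the orders. This removes all smoothness and product assumptions on the test functions in a theorem of Nourdin, Nualart and Peccati. We also find the optimal exponent for the Wasserstein distance $W_1$, answering for this distance a question of Bourguin, Tudor and Zurcher. As a by-product, on the $q$th chaos the Carbery--Wright exponent $1/q$ improves to the optimal value $\min(1/2,2/q)$.
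\end{abstract}

\section{Introduction}

\subsection{Overview}

Fix $d\ge2$ and integers $q_1\ge\dots\ge q_d\ge1$. Let $F_j=I_{q_j}(f_j)$, $1\le j\le d$, be multiple integrals with respect to one isonormal Gaussian process, with $E[F_j^2]=1$. We write $\mu_1$ for the law of $(F_1,\dots,F_d)$, $\mu_0$ for the product of its marginals, and
\[
\Delta=\sum_{1\le i<j\le d}\Cov(F_i^2,F_j^2).
\]
Each term is nonnegative, and the \"Ust\"unel--Zakai criterion amounts to saying that $\mu_1=\mu_0$ exactly when $\Delta=0$ (see \cite{UZ,NR}). Nourdin and Rosi\'nski \cite{NR} showed that mixed moments factorize asymptotically as $\Delta\to0$. The step from moments to laws is due to Nourdin, Nualart and Peccati.

\begin{thm}[See \cite{NNP}]\label{t:old}
For smooth functions $\psi_1,\dots,\psi_d$,\footnote{The arXiv version of January 2014 has $\Delta$ in place of $\sqrt\Delta$. Two weakly correlated Gaussian variables show that the square root is needed.}
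\[
\Big|E\prod_{j=1}^d\psi_j(F_j)-\prod_{j=1}^dE\psi_j(F_j)\Big|\le C\,\|\psi_d'\|_\infty\prod_{j<d}\|\psi_j\|_{C^{q_1}}\,\sqrt\Delta .
\]
\end{thm}

The closest later work is by Bourguin, Tudor and Zurcher \cite{BTZ}. For two blocks of multiple integrals, they obtain the rate $\Delta^{1/2}$ for all $C^2_b$ test functions and the rate $\Delta^{1/4}$ for the Wasserstein distances $W_1$ and $W_2$. They show that $1/4$ is optimal for blocks, and ask whether it can be improved for a pair of scalar integrals. When one component is close to a Gaussian variable, Stein's method also applies \cite{Tudor}.

\medskip
\noindent{\bf Question A.} {\em What is the best rate in Theorem \ref{t:old} if the test function is an arbitrary bounded Borel function on $\R^d$? What is it for a Lipschitz function?}
\medskip

Some rate in total variation follows from general comparisons between distances for nondegenerate polynomial vectors \cite{BKZ,KZ}. For example, \cite{BTZ} and the recent inequality of Kosov and Zhukova \cite{KZ} lead to the exponent $1/(4d(q_1-1)+8)$. We shall see that the true exponent is $1/\max(q_1,4)$, whatever $d$ is.

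The proof has two main ingredients. First, the derivatives of an eigenfunction of the Ornstein--Uhlenbeck operator cannot all be small near a hypersurface, as those of $x_1^q$ are. Lemma \ref{l:three} is a dimension-free form of this fact. Second, on a random three-dimensional sphere the gradients of a polynomial span a space of bounded dimension. This lets us treat one direction at a time, with no logarithmic loss.

Several tools are borrowed. We start from the Gaussian interpolation and the contraction estimate used in \cite{BTZ}. Combining Gaussian rotations with B\'ezout's theorem is the idea behind Kane's strong anticoncentration inequality \cite{Kane}. The use of o-minimality to limit the oscillation of a density is as in \cite{BGZZ}; see \cite{GM,Kos2} for related links between small-ball estimates and regularity.

\subsection{Basic definitions and notation}

Let $\HH$ be the real separable Hilbert space underlying the isonormal process. The $p$th Wiener chaos $\mathcal H_p$ consists of the integrals $I_p(f)$ with $f\in\HH^{\odot p}$, and $f\otimes_rg$ is the $r$th contraction; see \cite{Nualart}. We denote by $H_p$ the monic Hermite polynomial of degree $p$. For probability measures on $\R^d$,
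\[
\dtv(\mu,\mu')=\sup_{B\text{ Borel}}|\mu(B)-\mu'(B)|,\qquad W_1(\mu,\mu')=\sup_{{\rm Lip}(h)\le1}\int h\,d(\mu-\mu').
\]
Throughout, we put
\[
s_j=\frac{2}{\max(q_j,4)},\qquad\text{so that}\quad s_1\le\dots\le s_d\le\tfrac12 .
\]
The positive constants $c,C$ depend only on $d$ and on the orders, and may change from line to line.

\subsection{Main results}\label{ss:main}

Our principal result answers the first part of Question A.

\begin{thm}\label{t:tv}
For all $F_1,\dots,F_d$ as above,
\[
\dtv(\mu_1,\mu_0)\le C\,\Big(\sum_{i<j}\Cov(F_i^2,F_j^2)\Big)^{1/\max(q_1,4)} .
\]
\end{thm}

For Lipschitz test functions, the exponent $1/4$ of \cite{BTZ} can always be improved.

\begin{thm}\label{t:w1}
For all $F_1,\dots,F_d$ as above,
\[
W_1(\mu_1,\mu_0)\le\begin{cases}C\,\Delta^{(1+s_1+s_2)/4}&\text{if }q_1\ge5,\\ C\,\Delta^{1/2}\log(2+1/\Delta)&\text{if }q_1\le4.\end{cases}
\]
\end{thm}

The same method gives information on a single multiple integral. With the exponent $1/p$, which is optimal for general polynomials of degree $p$, the next two bounds are the inequalities of Carbery--Wright \cite{CW} and Davydov--Martynova (see \cite{DM,Kos}).

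\begin{thm}\label{t:cw}
Let $F\in\mathcal H_p$ have unit variance, and let $s=2/\max(p,4)$. For all $u\in\R$, $\zeta>0$ and $F'\in\bigoplus_{k\le p}\mathcal H_k$,
\[
\PP(|F-u|\le\zeta)\le C\zeta^{s},\qquad \dtv(F,F')\le C\|F-F'\|_2^{s}.
\]
\end{thm}

These estimates are sharp.

\begin{prop}\label{p:opt}
Let $\HH$ be infinite-dimensional, and fix $d$ and the orders. Each of the following lower bounds holds along a sequence of vectors with $0<\Delta\to0$:
\begin{enumerate}
\item[\rm(1)] $\dtv(\mu_1,\mu_0)\ge c\,\Delta^{1/\max(q_1,4)}$, if $q_1\ge2$;
\item[\rm(2)] $W_1(\mu_1,\mu_0)\ge c\,\Delta^{(1+s_1+s_2)/4}$, if $q_2\ge2$;
\item[\rm(3)] $W_1(\mu_1,\mu_0)\ge c\,\Delta^{1/2}\log(1/\Delta)$, if $q_1=q_2\in\{2,3,4\}$.
\end{enumerate}
For $p\ge2$, neither exponent in Theorem \ref{t:cw} can be increased.
\end{prop}

Theorem \ref{t:tv} has no analogue for blocks without a further hypothesis. Indeed, if $Z_1,Z_2$ are independent standard Gaussian variables and $a\neq0$, the joint law of $(Z_1,Z_1+aZ_2)$ and $Z_2$ is singular with respect to the product of their laws. We do not treat $W_2$, and our constants are not explicit.

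Section \ref{s:prelim} collects the tools, and Section \ref{s:proofs} contains the proofs.

\section{Further notation and results from Gaussian analysis and real geometry}\label{s:prelim}

Approximating the kernels, and using the lower semicontinuity of $\dtv$ under weak convergence, we may assume that $\HH=\R^n$. Nothing below depends on $n$. The letters $X,Y$, with or without indices, denote standard Gaussian vectors in $\R^n$, and $|\cdot|$ is the Hilbert--Schmidt norm on tensors. The divergence of a vector field is $\delta v=\langle x,v\rangle-\operatorname{div}v$, and $L=-\delta\nabla$. An element $F$ of $\mathcal H_p$ is a polynomial with $LF=-pF$. The entries of $D^mF$ lie in $\mathcal H_{p-m}$, and $|D^pF|=\sqrt{p!}\ge1$ if $F$ has unit variance.

A degree, a dimension or a semialgebraic complexity is called \emph{bounded} if it is at most $C$. The letter $\Lambda$ denotes a random variable, at least $1$, such that $\|\Lambda\|_r\le C_r$ for every $r<\infty$. It may change from line to line. When a bound involving $\Lambda$ is stated for all points, scales or directions, a single $\Lambda$ serves for all of them.

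A polynomial $P$ of bounded degree in Gaussian variables, with values in a Euclidean space, satisfies
\begin{equation}\label{e:cw}
|P|\le\Lambda\|P\|_2,\qquad \PP(|P|<u\|P\|_2)\le Cu^c ,
\end{equation}
by hypercontractivity and \cite{CW}. By a union bound, $E\prod|P_i|^2\ge c\prod E|P_i|^2$ for a bounded number of such polynomials.

For $t\in[0,1]$ put $X^j=\sqrt t\,X^0+\sqrt{1-t}\,Y^j$, where $X^0,Y^1,\dots,Y^d$ are independent, and let $\mu_t$ be the law of $\mathbf F_t=(F_j(X^j))_{j\le d}$. Gaussian integration by parts gives, for smooth $h$ with bounded derivatives,
\begin{equation}\label{e:interp}
\frac d{dt}\int h\,d\mu_t=\sum_{i<j}E\big[\partial_{ij}h(\mathbf F_t)\,\langle\nabla F_i(X^i),\nabla F_j(X^j)\rangle\big].
\end{equation}
Fix $\eps>0$ with $\eps^2\ge\Delta$. By \cite[(3.26)]{NR}, $\|f_i\otimes_rf_j\|\le\eps$ for $i\ne j$ and $r\ge1$. For $m,m'\ge1$, the product formula expands $D^mF_i(X^i)\otimes_1D^{m'}F_j(X^j)$ into multiple integrals whose kernels have norm at most $C\|f_i\otimes_rf_j\|$, $r\ge1$. Hence, for each $t$,
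\begin{equation}\label{e:contr}
|D^mF_i(X^i)\otimes_1D^{m'}F_j(X^j)|\le\Lambda\eps\qquad(i\neq j).
\end{equation}

We use the following result of \cite[Section 4]{BKZ}. If two $d$-dimensional Gaussian polynomial vectors have bounded degrees and variances, and their Malliavin determinants have expectation at least $c$, then their laws satisfy $\dtv\le CW_1^{c}$. By \eqref{e:contr}, the expected Malliavin determinant of $\mathbf F_t$ is $E\prod_j|\nabla F_j(X^j)|^2+O(\eps)\ge c-C\eps$. Also $\|\mathbf F_t-\mathbf F_1\|_2^2\le C(1-t)$. So, when $\eps$ is small enough,
\begin{equation}\label{e:end}
\dtv(\mu_t,\mu_1)\le C(1-t)^c .
\end{equation}

We turn to geometry. On the unit sphere $\Sp^l\subset\R^{l+1}$, we write $d\omega$ for the uniform probability and $\nabla_\omega$ for the spherical gradient. For independent $Y_0,\dots,Y_l$, put $Y_\omega=\sum\omega_iY_i$. For fixed $\omega$, the derivatives of $Y_\omega$ along an orthonormal tangent basis form its \emph{frame}. The frame consists of $l$ independent standard Gaussian vectors, and is independent of $Y_\omega$.

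\begin{lem}\label{l:jac}
Let $k\le l\le4$ and let $B\subset\R^k$ be a Borel set. For polynomial maps $\pi:\Sp^l\to\R^k$ and $P:\R^n\to\R^k$ of bounded degree,
\[
\int_{\{\pi\in B\}}|\nabla_\omega\pi_1\wedge\dots\wedge\nabla_\omega\pi_k|\,d\omega\le C|B|,\qquad
E\big[\1_{P(X)\in B}|\nabla P_1\wedge\dots\wedge\nabla P_k|(X)\big]\le C|B| .
\]
\end{lem}

\begin{proof}
By Crofton's formula and B\'ezout's theorem, the regular part of each fibre of $\pi$ has $(l-k)$-dimensional volume at most $C$. The coarea formula gives the first bound. For the second, apply the first to $P(Y_\omega)$ and take expectations, integrating the frame first.
\end{proof}

We write $\|\cdot\|$ for the total variation norm of a signed measure, and $\pi_*\phi$ for the image of $\phi\,d\omega$ under $\pi$.

\begin{lem}\label{l:omin}
Let $\pi,\bar\pi$ be real polynomials of bounded degree on $\Sp^3$. Let $\phi$ be a semialgebraic function of bounded complexity on $\Sp^3$, with $\sup|\phi|<\infty$.
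\begin{enumerate}
\item[\rm(a)] $\|\pi_*\phi-\bar\pi_*\phi\|\le C\sup_u\big|\int\phi\,(\1_{\pi\le u}-\1_{\bar\pi\le u})\,d\omega\big|$.
\item[\rm(b)] If $\pi_*\phi$ has a density $\eta$, its distributional derivative satisfies $\|\eta'\|\le C\|\eta\|_\infty$.
\item[\rm(c)] For $K\ge1$, the values of $\log|\pi|$ on $U=\{\pi\ne0,\ |\nabla_\omega\pi|\le K|\pi|\}$ are covered by $CK$ intervals of length one.
\end{enumerate}
\end{lem}

\begin{proof}
The data range over a fixed semialgebraic family. By \cite{CLR}, the volume of the fibres of such a family, where finite, is a polynomial in globally subanalytic functions of the parameters and in their logarithms. So $\int\phi\1_{\pi\le u}\,d\omega$, as a function of $u$ and of the parameters, is definable in the structure $\R_{\rm an,exp}$, which is o-minimal \cite{vdDM}. By the monotonicity theorem with parameters \cite[Chapter 3]{vdD}, the difference of two such functions of $u$, and the derivative of one, are piecewise monotone with a bounded number of pieces. This gives (a) and (b).

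For (c), definable choice \cite[Chapter 6]{vdD} gives a semialgebraic map $u\mapsto\omega(u)\in U$ on $\pi(U)$, of bounded complexity, with $\pi(\omega(u))=u$. Its domain splits into a bounded number of points and intervals on which every coordinate is $C^1$ and monotone. Each resulting arc has length at most $C$, so $\log|\pi|$ varies by at most $CK$ along it.
\end{proof}

\section{Proofs of the results of Section \ref{ss:main}}\label{s:proofs}

\subsection{The key estimate}

All three theorems rest on one proposition about a single $F\in\mathcal H_p$ of unit variance. Put $q=\max(p,4)$ and $s=2/q$, and fix $\theta\in(0,1]$. Take $X^0,Y_0,\dots,Y_3$ and standard Gaussian tensors $G_m,G_m'\in(\R^n)^{\otimes m}$, $1\le m<q$, all independent. Let $\mathcal P$ be the list of the random polynomials
\[
g(y)=F(\sqrt{1-\theta^2}\,X^0+\theta y),\qquad P_m=\langle G_m,D^mg\rangle,\qquad P_m'=\langle G_m',D^mg\rangle .
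\]
In integrals over $\Sp^3$, these polynomials and their derivatives are evaluated at $Y_\omega$. For $\zeta\ge0$ and a unit vector $e\in\R^n$, define
\[
\nu=\min_{\omega}\max_{1\le m\le q}|D^mg(Y_\omega)|,\qquad Q(\zeta)=\min(1,\zeta/\nu)^s,\qquad [e]=\max_{P\in\mathcal P}\max_\omega|\partial_eP(Y_\omega)| .
\]
Finally, let $\mathcal N$ be the event that $|Dg(Y_\omega)|<|D^mg(Y_\omega)|$ for some $\omega$ and some $m\ge2$.

\begin{prop}\label{p:key}
There is a random function $w:\Sp^3\to[0,\Lambda]$, semialgebraic of bounded complexity, with $E[w(\omega)\mid X^0,Y_\omega]=1$ for each $\omega$, such that for all intervals $I$ and all unit vectors $e$,
\begin{align}
\int w\,\1_{g\in I}\,d\omega&\le\Lambda\,Q(|I|),\label{e:key1}\\
\int w\,|\partial_eg|\,\1_{g\in I}\,d\omega&\le\Lambda\,Q([e])\,|I|.\label{e:key2}
\end{align}
Outside $\mathcal N$, one may replace $Q([e])$ by $\min(1,[e]/\nu)$ in \eqref{e:key2}.
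\end{prop}

We need two lemmas. The first is a pointwise counterpart of Meyer's inequality, proved with the Maurey--Pisier rotation. For a polynomial vector field $v$, set $|v|_{\rho,x}^2=\sum_{k\ge0}\rho^{2k}|D^kv(x)|^2$.

\begin{lem}\label{l:div}
Let $\mathcal V$ be a linear space, of bounded dimension, of polynomial vector fields of bounded degree. Then $\rho|\delta v(X)|\le\Lambda|v|_{\rho,X}$ for all $v\in\mathcal V$ and all $\rho\in(0,1]$.
\end{lem}

\begin{proof}
Let $K_\rho=\sup_{v\neq0}\rho|\delta v(X)|/|v|_{\rho,X}$. We first fix $\rho$. With $Y$ independent of $X$, put
\[
X_\lambda=X\cos\lambda+Y\sin\lambda,\qquad Y_\lambda=-X\sin\lambda+Y\cos\lambda,\qquad\phi_v(\lambda)=\langle v(X_\lambda),Y_\lambda\rangle .
\]
Then $E[\phi_v'(0)\mid X]=-\delta v(X)$. Since $\phi_v$ is a trigonometric polynomial of bounded degree, $|\phi_v'(0)|\le C\rho^{-2}\int_0^\rho|\phi_v|$.

For each $x$, the vectors $v(x)$ and $\nabla_x|v|_{\rho,x}^2$, $v\in\mathcal V$, span a space of bounded dimension. Let $\chi(\lambda)$ be the norm of the projection of $Y_\lambda$ on this space, taken at $x=X_\lambda$. As $Y_\lambda$ is independent of $X_\lambda$, the variable $\chi(\lambda)$ has uniform Gaussian tails. Since $|\nabla_x\log|v|_{\rho,x}|\le1/\rho$, for every nonzero $v\in\mathcal V$ we have
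\[
|\phi_v(\lambda)|\le\chi(\lambda)|v|_{\rho,X_\lambda},\qquad\Big|\frac d{d\lambda}\log|v|_{\rho,X_\lambda}\Big|\le\frac{\chi(\lambda)}\rho .
\]
Thus $K_\rho\le CE[\bar\chi e^{\bar\chi}\mid X]$, where $\bar\chi=\rho^{-1}\int_0^\rho\chi$. Jensen's inequality gives $\|K_\rho\|_r\le C_r$, uniformly in $\rho$.

To take the supremum over $\rho$, fix a basis of $\mathcal V$. Let $\Sigma$ be its Gram matrix for $|\cdot|_{\rho,X}$, and let $z$ be the vector of its divergences at $X$. Then $K_\rho^2=A(\rho)/B(\rho)$, where $B=\det\Sigma$ and $A=\det(\Sigma+\rho^2zz^{\mathsf T})-\det\Sigma$. By the Cauchy--Binet formula, $A$ and $B=\sum B_j\rho^j$ are polynomials in $\rho$ whose coefficients are nonnegative polynomials in $X$, and all degrees are bounded.

Now $B$ is comparable to its largest monomial, and $A(\rho)/\rho^j$ is convex in $\log\rho$. So the supremum of $K_\rho$ over $[\rho_0,1]$ is attained, up to a factor $C$, at $\rho_0$, at $1$, or at one of the points $\rho_{jl}=(B_j/B_l)^{1/(l-j)}$, where $B_j,B_l\not\equiv0$. By \eqref{e:cw}, $\log\rho_{jl}$ has exponential tails around a deterministic value. Moreover $K_\rho$ changes by a factor at most $C$ on a dyadic interval. Therefore
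\[
E\big[K_{\rho_{jl}}^r\1_{\rho_{jl}\le1}\big]\le C_r\sum_{k\ge0}\|K_{2^{-k}}\|_{2r}^r\,\PP(2^{-k-1}<\rho_{jl}\le2^{-k})^{1/2}\le C_r .
\]
It remains to let $\rho_0\to0$.
\end{proof}

At a point of $\R^n$, and for $\rho\in(0,1]$, write
\[
a_m=|D^mF|,\qquad b_m=\min_{|e|=1}|D^mF\,({\rm Id}-e\otimes e)|,\qquad N_\rho=\max_{1\le m\le q}\rho^ma_m ,
\]
where the projection acts on one index. By symmetry, $D^mF$ is within $mb_m$ of a tensor of the form $\lambda e^{\otimes m}$. We call the scale $\rho$ \emph{nonlinear} if $N_\rho=\rho^ma_m$ for some $m\ge2$. The largest maximizing index is nondecreasing in $\rho$, so any scale above a nonlinear one is nonlinear.

\begin{lem}\label{l:three}
Let $X_0,\dots,X_4$ be independent. At every point $X_\omega$, $\omega\in\Sp^4$, and for every nonlinear scale $\rho$, at least one of the following holds:
\begin{enumerate}
\item[\rm(i)] $\rho\ge1/\Lambda$;
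\item[\rm(ii)] $\rho^lb_l\ge N_\rho/\Lambda$ for some $l\ge2$;
\item[\rm(iii)] $N_\rho=\rho^2a_2$, \ $a_2/\Lambda\le|F|\le\Lambda a_2$, \ and $|\nabla_\omega F(X_\omega)|\le\Lambda|F|$.
\end{enumerate}
\end{lem}

\begin{proof}
Given a polynomial field $v$ of bounded degree on $\R^n$, apply Lemma \ref{l:div} on $\R^{5n}$ to the span of the fields $(x_0,\dots,x_4)\mapsto(\omega_i'\,v(x_\omega))_{0\le i\le4}$, for $\omega,\omega'\in\Sp^4$. The divergence of such a field is $(\delta v)(x_\omega)$ if $\omega'=\omega$, and $\langle v(x_\omega),x_{\omega'}\rangle$ if $\omega'\perp\omega$. Hence, for all $\rho$ and all $\omega'\perp\omega$,
\begin{equation}\label{e:divs}
|\delta v(X_\omega)|+|\langle v(X_\omega),X_{\omega'}\rangle|\le\Lambda\rho^{-1}|v|_{\rho,X_\omega}.
\end{equation}
The choice $v=\nabla F$ gives
\begin{equation}\label{e:F}
|F|+|\nabla_\omega F(X_\omega)|\le\Lambda N_\rho/\rho^2 .
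\end{equation}

Next let $2\le m\le p$, $S=D^{m-1}F$ and $T=D^mF$. With $\mathbf j,\mathbf k$ running over strings of $m-1$ and $m-2$ indices, define
\[
M_{ab}=\sum_{\mathbf j}T_{a\mathbf j}T_{b\mathbf j},\qquad W_{\mathbf k}=\sum_{a,b}T_{ab\mathbf k}M_{ab},\qquad v=\sum_{\mathbf k}W_{\mathbf k}\nabla\partial_{\mathbf k}F-\tfrac12|T|^2\,\nabla|S|^2 .
\]
We have $\delta(\phi\nabla\psi)=-\phi L\psi-\langle\nabla\phi,\nabla\psi\rangle$ and $\frac12L|S|^2=a_m^2-(p-m+1)a_{m-1}^2$. So, with $a_0=|F|$,
\[
\delta v=a_m^4+O\big(a_{m-2}a_m^3+a_{m-1}^2a_m^2+a_{m-1}a_m^2a_{m+1}\big).
\]
On the other hand, $v$ is a sum of contractions of one $S$ with three copies of $T$. No trace is taken within a factor, so each term in the Leibniz expansion of $D^kv$ is at most the product of the norms of its four factors. Every term has a factor $D^lF$ with $l\ge1$ and $l\ne m$, except the part of $Dv$ in which the derivative falls on $S$. That part is $\sum_{\mathbf k}T_{ab\mathbf k}W_{\mathbf k}-|T|^2M_{ab}$. It vanishes when $T=\lambda e^{\otimes m}$, so its norm is at most $Ca_m^3b_m$. Multiplying \eqref{e:divs} by $\rho^{4m}$, we obtain, for all $\omega$, $m$ and $\rho\le1$,
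\begin{equation}\label{e:ell}
(\rho^ma_m)^4\le\Lambda_0N_\rho^3\Big(\rho^mb_m+\max_{l\ge1,\,l\ne m}\rho^la_l+\1_{m=2}\,\rho^2|F|\Big),
\end{equation}
where $\Lambda_0$ is a variable of type $\Lambda$.

Let $\rho$ be nonlinear and put $K=4\Lambda_0$. If $\rho K^{2q}>1$, then (i) holds. Otherwise the largest maximizing index takes the same value $m\ge2$ at two consecutive scales among $\rho,\rho K^2,\dots,\rho K^{2q}$. At their geometric mean $r$ we have $r^la_l\le r^ma_m/K$ for all $l\ge1$, $l\ne m$. So \eqref{e:ell}, at the scale $r$, forces either $b_m\ge a_m/K$, or $m=2$ and $|F|\ge a_2/K$. In the first case $\rho^mb_m\ge K^{-2q^2-1}N_\rho$, which is (ii). In the second case $N_\rho=\rho^2a_2$, and \eqref{e:F} gives the rest of (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
\emph{Step 1: the weight.} The purpose of $w$ is to make Jacobians on $\R^n$ comparable to Jacobians on the sphere. For a sublist $\cS$ of $\mathcal P$ with one, two or three elements, let $J_\cS=|\bigwedge_{P\in\cS}\nabla P|$. Let $\bar J_\cS$ be its $L^2$ norm with respect to the tensors $G_m,G'_m$, and let $\tilde J_\cS=|\bigwedge_{P\in\cS}\nabla_\omega P(Y_\omega)|$. At all points $Y_\omega$,
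\begin{equation}\label{e:upper}
J_\cS\le\Lambda\bar J_\cS,\qquad|P_m|+|P_m'|\le\Lambda|D^mg| .
\end{equation}
Indeed, given $X^0$ and the $Y_i$, the wedge products are polynomials in the Gaussian tensors, and they span a space of bounded dimension as $\omega$ varies. Expand them in an $L^2$-orthonormal basis of this space and apply \eqref{e:cw} to the basis. The same argument applies to $P_m$ and $P_m'$.

Let $\Pi=\prod\tilde J_\cS^2$, the product being over those $\cS$ for which $\bar J_\cS$ is not identically zero on $\R^n$. Put $\bar\Pi=E[\Pi\mid X^0,Y_\omega]$. This is a polynomial of bounded degree in $Y_\omega$, and $\bar\Pi\ge c\prod\bar J_\cS^2$ by \eqref{e:cw}. Let $\mathbf Z$ be the projection of the frame on $\mathcal E={\rm span}\{\nabla P(Y_\omega):P\in\mathcal P\}$.

Given $X^0$, $Y_\omega$ and the tensors, $\Pi$ is a homogeneous polynomial in the standard Gaussian vector $\mathbf Z\in\mathcal E^3$. In polar coordinates, we see that inserting $\1_{|\mathbf Z|\le1}$ multiplies its mean by a number $c_0\ge c$ which depends only on $\dim\mathcal E$ and on the degree. Define
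\[
w=\frac{\Pi\,\1_{|\mathbf Z|\le1}}{c_0\,\bar\Pi},
\]
with $w=0$ where $\bar\Pi=0$. Then $E[w\mid X^0,Y_\omega]=1$.

The Gram matrices $\Gamma$ and $\tilde\Gamma$ of the Euclidean and spherical gradients of $\mathcal P$ are polynomial in $\omega$. We have $\dim\mathcal E={\rm rank}\,\Gamma$ and $|\mathbf Z|^2={\rm tr}(\Gamma^+\tilde\Gamma)$, where $\Gamma^+$ is the pseudo-inverse. So $w$ is semialgebraic of bounded complexity. On $\{w>0\}$ we have $\tilde J_\cS\le J_\cS\le\Lambda\bar J_\cS$ and $\sqrt w\le C\prod\tilde J_\cS/\bar J_\cS$. Consequently, for every $\cS$,
\begin{equation}\label{e:w}
w\le\Lambda,\qquad\sqrt w\,\bar J_\cS\le\Lambda J_\cS,\qquad\sqrt w\,J_\cS\le\Lambda\tilde J_\cS .
\end{equation}
Lemma \ref{l:jac} now gives $\int w|\nabla g|\1_{g\in I}\,d\omega\le\Lambda|I|$. This proves \eqref{e:key2} when $[e]\ge\nu$. It also proves the last assertion of the proposition, because $|\nabla g|\ge\nu$ on the sphere outside $\mathcal N$.

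\smallskip
\emph{Step 2: a partition of the sphere.} The rest of the argument is pathwise. Divide all the polynomials of $\mathcal P$ by $\nu$, and let $a_m,b_m,N_\rho$ now refer to the new $g$. Then $N_r\ge r^q$ on the sphere for $r\le1$. The points $\sqrt{1-\theta^2}X^0+\theta Y_\omega$ lie on a sphere of the kind considered in Lemma \ref{l:three}, and the scale $r$ for $g$ is the scale $\theta r$ for $F$. So that lemma applies to $g$, with $|F|$ comparable to $\nu\theta^{-2}a_2$ in (iii). We freeze the variable $\Lambda$ in (i)--(iii).

Fix $\zeta\in(0,1]$. For each $\omega$, let $\rho$ be the smallest nonlinear scale with $N_\rho\ge\zeta$, or $\rho=1$ if there is none. Put $\sigma=N_\rho\ge\zeta$. By continuity, one of two things happens: either $\sigma=\rho a_1$, and we call $\omega$ \emph{regular}, or else $\sigma=\zeta=\rho^ma_m$ for some $m\ge2$, and we call $\omega$ \emph{singular}.

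Let $R$ be the smallest scale in $[\rho,1]$ at which (i) or (ii) holds. All scales in $[\rho,R)$ satisfy (iii), so $N_R=\sigma(R/\rho)^2$. Since $N_R\ge R^q$, $\rho\le R$ and $q\ge4$,
\begin{equation}\label{e:rhoR}
(\rho R)^{q/2}\le\rho^2R^{q-2}\le\sigma,\qquad\text{that is,}\qquad\rho R\le\sigma^s .
\end{equation}
Partition the sphere according to the dyadic sizes of $\sigma,\rho,R$, the type of $\omega$, the alternative (i) or (ii) at the scale $R$, the indices $m$ and $l$, and whether $R=\rho$. On each piece we treat $\sigma,\rho,R$ as constants, at the cost of factors $C$. We claim that, for each dyadic size of $\sigma$,
\begin{equation}\label{e:sum}
\sum_{\text{nonempty pieces}}\rho R\le\Lambda\sigma^s .
\end{equation}
For the pieces with $R=\rho$, this is a geometric sum controlled by \eqref{e:rhoR}. If $R>\rho$, then (iii) holds at the scale $\rho$. Thus $|F|$ is within a factor $\Lambda$ of $\nu\sigma/(\theta\rho)^2$, and $|\nabla_\omega F|\le\Lambda|F|$. By Lemma \ref{l:omin}(c), at most $\Lambda$ dyadic sizes of $\rho$ occur. For each of them the sum over $R$ is geometric, and \eqref{e:sum} follows.

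\smallskip
\emph{Step 3: estimates on one piece $A$.} Suppose first that (ii) holds at the scale $R$, with index $l$. Put $P'=P'_{l-1}$ and $\alpha'=N_RR^{1-l}\ge\zeta$. On $A$ we have $|P'|\le\Lambda\alpha'$ by \eqref{e:upper}, and $b_l\ge\alpha'/(\Lambda R)$.

If $A$ is regular, then $\bar J_{g,P'}\ge a_1b_l\ge\sigma\alpha'/(\Lambda\rho R)$. By \eqref{e:w} and Lemma \ref{l:jac},
\begin{equation}\label{e:reg}
\int_Aw\1_{g\in I}\,d\omega\le\frac{\Lambda\rho R}{\sigma\alpha'}\int\tilde J_{g,P'}\1_{g\in I,\,|P'|\le\Lambda\alpha'}\,d\omega\le\frac{\Lambda\rho R}{\sigma}|I| .
\end{equation}

If $A$ is singular, put $P=P_{m-1}$ and $\alpha=\zeta\rho^{1-m}\ge\zeta$. On $A$ we have $|P|\le\Lambda\alpha$. Integrating first in $G'_{l-1}$, we also get $\bar J_{P,P'}\ge a_mb_l\ge\alpha\alpha'/(\Lambda\rho R)$. As above,
\begin{equation}\label{e:sing1}
\int_Aw\,d\omega\le\Lambda\rho R .
\end{equation}
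Suppose moreover that $[e]\le\zeta$. Contracting $\nabla g\wedge\nabla P\wedge\nabla P'$ with $e$ gives
\[
|\partial_eg|\,J_{P,P'}\le J_{g,P,P'}+\zeta J_{g,P'}+\zeta J_{g,P}.
\]
By \eqref{e:w}, it follows that $w|\partial_eg|\bar J_{P,P'}\le\Lambda(\tilde J_{g,P,P'}+\zeta\tilde J_{g,P'}+\zeta\tilde J_{g,P})$. Lemma \ref{l:jac} then yields
\begin{equation}\label{e:sing2}
\int_Aw|\partial_eg|\1_{g\in I}\,d\omega\le\frac{\Lambda\rho R}{\alpha\alpha'}(\alpha\alpha'+\zeta\alpha'+\zeta\alpha)|I|\le\Lambda\rho R|I| .
\end{equation}

If instead (i) holds at the scale $R$, omit $P'$ throughout. This gives \eqref{e:reg}--\eqref{e:sing2} with $\rho$ in place of $\rho R$, which suffices because $R\ge1/\Lambda$.

\smallskip
\emph{Step 4: summation.} Summing over dyadic $\sigma\ge\zeta/2$ gives $\sum\sigma^{s-1}\le C\zeta^{s-1}$. With $\zeta=|I|\le1$, the bounds \eqref{e:sum}, \eqref{e:reg} and \eqref{e:sing1} give \eqref{e:key1}, and for $|I|>1$ that bound follows from $w\le\Lambda$. With $\zeta=[e]\le1$, the bounds \eqref{e:sum}, \eqref{e:reg} and \eqref{e:sing2}, together with $|\partial_eg|\le\zeta$, give \eqref{e:key2}.
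\end{proof}

\subsection{Proof of Theorem \ref{t:tv}}

We may assume that $\eps$ is small. We first show that two gradients are rarely small together. Put $V_j=\min(1,|\nabla F_j(X)|)$.

\begin{lem}\label{l:joint}
There are constants $\gamma_j>s_j$ such that, for $i\ne j$ and $\beta_i,\beta_j\in(0,1]$ with $\beta_i\beta_j\ge\eps$,
\[
\PP(V_i\le\beta_i,\ V_j\le\beta_j)\le C\beta_i^{\gamma_i}\beta_j^{\gamma_j}.
\]
\end{lem}

\begin{proof}
Let $\alpha=\beta_i\beta_j$, which we may assume small, and let $K=\alpha^{-\kappa}$ for a small constant $\kappa>0$. Discard an event of probability $O(\alpha)$. We may then assume, for both variables, that Lemma \ref{l:three} holds at $X$ with $K$ in place of $\Lambda$, that $a_m\le K$ for all $m$, and that the contractions \eqref{e:contr}, at $t=1$, are at most $K\eps$.

Consider either variable and drop its index. If $\beta=1$, there is no constraint, and we attach no polynomials to it. Otherwise $a_1\le\beta<1\le N_1$. The largest scale $\rho$ with $N_\rho\le\beta\rho$ is then nonlinear, and satisfies $N_\rho=\beta\rho=\rho^ma_m$ for some $m\ge2$. In particular $\rho\ge\beta/K$. Define $R$ and $l$ from $\rho$ as in Step 2 above. Then $R^q\le N_R=\beta R^2/\rho$, whence
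\[
\rho^2\le\rho R\le\beta^{2/(q-1)} .
\]
Split the event into $O(\log^4(1/\alpha))$ classes, according to the indices, the alternatives and the dyadic sizes of $\rho$ and $R$ for both variables. In one class, freeze $\rho,R$ at their dyadic values and attach to each variable
\[
P=\frac{\rho^{m-1}}\beta\langle G,D^{m-1}F\rangle,\qquad P'=\frac{\rho R^{l-2}}\beta\langle G',D^{l-1}F\rangle ,
\]
using independent standard Gaussian tensors. Omit $P'$ in alternative (i), where $R\ge1/K$.

Let $X$ be in the class. By \eqref{e:cw}, the following bounds hold together with conditional probability at least $1/2$. For each variable,
\[
|P|\le C\rho,\quad|P'|\le CR,\quad c\le|\nabla P|\le C,\quad|\nabla P'|\le C,\quad|\nabla P\wedge\nabla P'|\ge c/K .
\]
Also, the inner product of two gradients attached to different variables is at most $CK\eps\rho_i\rho_j/\alpha\le CK\alpha^c$ in absolute value, with an exponent $c$ independent of $\kappa$.

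For small $\kappa$, the Gram determinant of all the gradients is therefore at least $cK^{-4}$. By Lemma \ref{l:jac}, the class has probability at most $CK^4\prod\rho R\le CK^4\prod\beta^{2/(q-1)}$, the products being over the variables with $\beta<1$. Since $2/(q-1)>2/q$, the lemma follows if $\kappa$ is small enough.
\end{proof}

Put $\Xi=\min(1,\eps/(V_iV_j))$. A dyadic decomposition gives $\PP(V_iV_j\le\alpha)\le C\alpha^{\min(\gamma_i,\gamma_j)}\log(2/\alpha)$ for $\eps\le\alpha\le1$. So, for some constant $s'\in(s_1,1)$,
\begin{equation}\label{e:Xi}
E[\Xi^{s'}]\le C\eps^{s'} .
\end{equation}

Fix $t<1$ and $i<j$, and put $\theta=\sqrt{1-t}$. Apply Proposition \ref{p:key} to $F_i$ and to $F_j$, with the same $X^0$ and with all other data independent. We mark the resulting objects by the indices $i$ and $j$. For $k=i,j$, set
\[
M_k=\sum_{P\in\mathcal P_k}\int\nabla P\otimes\nabla P\,d\omega .
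\]
This positive semidefinite matrix has bounded rank, since the gradients are polynomials of bounded degree in $\omega$. For the same reason, $[e]_k^2\le C\langle M_ke,e\rangle$. Let $e$ run over an orthonormal basis of the range of $M_i$ made of eigenvectors. By \eqref{e:cw} and \eqref{e:contr},
\begin{equation}\label{e:ee}
[e]_i^2[e]_j^2\le C\,{\rm tr}(M_iM_j)=C\sum_{P\in\mathcal P_i,\ P^*\in\mathcal P_j}\iint\langle\nabla P(Y^i_\omega),\nabla P^*(Y^j_{\omega'})\rangle^2d\omega\,d\omega'\le\Lambda\theta^4\eps^2 .
\end{equation}

In the term $(i,j)$ of \eqref{e:interp}, replace $Y^i,Y^j$ by $Y^i_\omega,Y^j_{\omega'}$, insert the factor $w_i(\omega)w_j(\omega')$, and average over $\omega,\omega'$. The expectation does not change, because the weights are conditionally independent and have conditional mean one. Since $\nabla g_i(Y^i_\omega)$ lies in the range of $M_i$, we have $\theta^2\langle\nabla F_i,\nabla F_j\rangle=\sum_e\partial_eg_i\,\partial_eg_j$. Let $\eta_{k,e}$ be the density of $(g_k)_*(w_k\partial_eg_k)$, which exists by \eqref{e:key2}. The term becomes
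\begin{equation}\label{e:term}
\theta^{-2}\,E\sum_e\iint\partial_{ij}h\;\eta_{i,e}(u_i)\,\eta_{j,e}(u_j)\,du_i\,du_j ,
\end{equation}
where the other arguments of $h$ are the $F_k(X^k)$. The sum has a bounded number of terms.

We next bound $\nu_k$ from below. Put $X=\sqrt t\,X^0+\theta Y$ with a new independent $Y$, and define $V_i,V_j$ at this point. The function $\psi=\log\max_{1\le m\le q}|D^mg_k|$ is $1$-Lipschitz on $\R^n$. So, for fixed $\omega$, $|\nabla_\omega\psi(Y^k_\omega)|$ has uniform Gaussian tails. By Minkowski's inequality, the same is true of its $L^4(\Sp^3)$ norm, and by Morrey's inequality it is true of the oscillation of $\psi(Y_\omega^k)$. Gaussian concentration controls $\psi(Y^k_0)-\psi(Y)$ in the same way. Hence
\begin{equation}\label{e:nu}
\nu_k\ge e^{\psi(Y)}/\Lambda\ge\theta V_k/\Lambda .
\end{equation}
On $\mathcal N_k$ we have $\nu_k\le\max_\omega\max_{m\ge2}|D^mg_k(Y^k_\omega)|\le\Lambda\theta^2$, and so $V_k\le\Lambda\theta$. By \eqref{e:cw}, this gives $\PP(\mathcal N_k)\le C\theta^c$.

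Now let $h\in C_c^\infty(\R^d)$ with $|h|\le1$. Integrate by parts in $u_i$ and $u_j$. By Lemma \ref{l:omin}(b), Proposition \ref{p:key}, \eqref{e:ee} and \eqref{e:nu}, each double integral in \eqref{e:term} is at most
\[
\|\eta_{i,e}'\|\,\|\eta_{j,e}'\|\le\Lambda\big(\Xi+\1_{\mathcal N_i\cup\mathcal N_j}\,\Xi^{s_1}\big)
\]
in absolute value. H\"older's inequality and \eqref{e:Xi} give
\[
\Big|\frac d{dt}\int h\,d\mu_t\Big|\le\frac C{1-t}\big(\eps^{s_1+c}+(1-t)^c\eps^{s_1}\big).
\]
Integrating over $[0,t]$ and using \eqref{e:end}, we obtain
\[
\dtv(\mu_0,\mu_1)\le C\Big(\eps^{s_1}+\eps^{s_1+c}\log\frac1{1-t}+(1-t)^c\Big).
\]
Take $1-t$ to be a large fixed power of $\eps$. The right-hand side is then at most $C\eps^{s_1}$, and we let $\eps\downarrow\sqrt\Delta$. \qed

\subsection{Proof of Theorem \ref{t:w1}}

Again we may assume that $\eps$ is small. We estimate \eqref{e:term} for a smooth $1$-Lipschitz function $h$. Let $\varphi_\tau$ be the centered Gaussian density of variance $\tau^2$, and put $n_k(\tau)=\|\eta_{k,e}'*\varphi_\tau\|$.

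Let $h_\tau$ be the convolution of $h$ with $\varphi_\tau\otimes\varphi_\tau$ in the variables $u_i,u_j$. By the heat equation, $\partial_\tau h_\tau$ is the convolution of $\varphi_{\tau/2}\otimes\varphi_{\tau/2}$ with a function bounded by $C$. Also $\|\partial_{ij}h_\tau\|_\infty\to0$ as $\tau\to\infty$. So each double integral in \eqref{e:term} is at most $C\int_0^\infty n_i(\tau)n_j(\tau)\,d\tau$ in absolute value.

Lemma \ref{l:omin}(a) and \eqref{e:key1} give $\|\eta_{k,e}(\cdot-x)-\eta_{k,e}\|_{L^1}\le\Lambda[e]_kQ_k(|x|)$. We integrate this against $|\varphi_\tau'(x)|$, and also use $n_k\le\|\eta_{k,e}'\|$, to get
\[
n_k(\tau)\le\Lambda\min\big(Q_k([e]_k),\ [e]_kQ_k(\tau)/\tau\big).
\]
Put $\tau_0=\theta\sqrt\eps$. For $\tau\ge\tau_0$, \eqref{e:ee} gives $n_in_j\le\Lambda(\tau_0/\tau)^2Q_i(\tau)Q_j(\tau)$. For $\tau\le\tau_0$, suppose for instance that $[e]_i\ge[e]_j$, and let $K=\max(1,[e]_i/\tau_0)$. Then $[e]_j\le\Lambda\tau_0/K$. Since $s_i\le1/2$,
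\[
n_in_j\le\Lambda K^{1/2}\min\Big(1,\frac{\tau_0}{K\tau}\Big)Q_i(\tau_0)Q_j(\tau_0)\le\Lambda\Big(\frac{\tau_0}\tau\Big)^{1/2}Q_i(\tau_0)Q_j(\tau_0).
\]
Let $u\ge\sqrt\eps$. By \eqref{e:nu}, $Q_k(\theta u)\le\Lambda\min(1,u/V_k)^{s_k}$. H\"older's inequality and Lemma \ref{l:joint}, applied to the dyadic sizes of $\max(V_k,u)$, then give $E[\Lambda Q_i(\theta u)Q_j(\theta u)]\le C\min(1,u)^{s_i+s_j}$. Therefore
\[
\Big|\frac d{dt}\int h\,d\mu_t\Big|\le\frac{C\sqrt\eps}{\sqrt{1-t}}\int_1^\infty\min(1,\lambda\sqrt\eps)^{s_1+s_2}\,\frac{d\lambda}{\lambda^2}.
\]
The last integral is $O(\eps^{(s_1+s_2)/2})$ if $s_1+s_2<1$, and $O(\sqrt\eps\log(1/\eps))$ if $s_1+s_2=1$. Integrating over $t\in[0,1]$ finishes the proof. \qed

\subsection{Proof of Theorem \ref{t:cw}}

Use Proposition \ref{p:key} with $\theta=1$, so that $g=F$ and $\nu\ge1$. The first bound is the expectation of \eqref{e:key1}. For the second, $\zeta=\max_\omega|F-F'|(Y_\omega)$ is at most $\Lambda\|F-F'\|_2$. By Lemma \ref{l:omin}(a) and \eqref{e:key1}, the images of $w\,d\omega$ under $F(Y_\omega)$ and $F'(Y_\omega)$ differ by at most $\Lambda\zeta^s$ in total variation. Their expectations are the laws of $F$ and $F'$. \qed

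\subsection{Proof of Proposition \ref{p:opt}}

Let $Z,Z',Z_1,Z_2$ be independent standard Gaussian variables. Define $U_p\in\mathcal H_p$ by $U_p=H_p(Z_1)$ for $p=2,3$, and $U_p={\rm Re}\,(Z_1+{\rm i}Z_2)^p$ for $p\ge4$. Let $\Phi_p$ be its characteristic function. Then $|\Phi_2(\xi)|=(1+4\xi^2)^{-1/4}$. As $\xi\to\infty$, stationary phase gives $\Phi_3(\xi)=c\,\xi^{-1/2}(\cos(2\xi-\pi/4)+o(1))$. For $p\ge4$, polar coordinates and Abel's test give
\[
p\,\xi^{2/p}\Phi_p(\xi)=\int_0^\infty J_0(v)\,v^{2/p-1}e^{-(v/\xi)^{2/p}/2}\,dv\longrightarrow2^{2/p-1}\frac{\Gamma(1/p)}{\Gamma(1-1/p)}>0,
\]
where $J_0$ is the Bessel function. In all cases $|\Phi_p(\xi)|\ge c\,\xi^{-2/\max(p,4)}$ for large $\xi\in\pi\mathbb N$. We let $\xi\to\infty$ along this set.

The variables $H_{q_1}(Z)$ and $H_{q_2}(Z)$ are dependent, so their joint characteristic function fails to factorize at some point $(\lambda_1,\lambda_2)$. Let $U^{(1)},U^{(2)}$ be copies of $U_{q_1},U_{q_2}$, independent of each other and of $Z,Z'$. In each example, $F_3,\dots,F_d$ are built from further independent Gaussian variables. We omit the normalizing factors, which have positive limits.

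For (1), take $F_1=U^{(1)}+\lambda_1\xi^{-1}H_{q_1}(Z)$ and $F_2=H_{q_2}(Z)$. Then $\Delta\asymp\xi^{-2}$. The test function $e^{{\rm i}(\xi u_1+\lambda_2u_2)}$ gives $\dtv(\mu_1,\mu_0)\ge c|\Phi_{q_1}(\xi)|\ge c\,\xi^{-s_1}$.

For (2), take $F_j=U^{(j)}+\lambda_j\xi^{-1}H_{q_j}(Z)$ for $j=1,2$. Then $\Delta\asymp\xi^{-4}$. The test function $\xi^{-1}e^{{\rm i}\xi(u_1+u_2)}$ gives $W_1(\mu_1,\mu_0)\ge c\,\xi^{-1-s_1-s_2}$.

For (3), take the same variables with $\lambda_1=\lambda_2=1$, and the test function $|u_1-u_2|$. Put $A=U^{(1)}-U^{(2)}$ and $B=\xi^{-1}(H_{q_1}(Z)-H_{q_1}(Z'))$. Since $B$ is symmetric and independent of $A$,
\[
E|A+B|-E|A|=E(|B|-|A|)_+\ge c\,E(\xi^{-1}-|A|)_+\ge c\,\xi^{-2}\int_0^\xi|\Phi_{q_1}|^2\ge c\,\xi^{-2}\log\xi .
\]
Here we used the fact that the triangle function has a nonnegative Fourier transform.

Finally, $\PP(|U_p|\le\zeta)\ge c\,\zeta^{2/p}$ for $p\ge4$ and small $\zeta$. For $p=2,3$ and a critical value $u$ of $H_p$, we have $\PP(|U_p-u|\le\zeta)\ge c\,\zeta^{1/2}$. Comparing characteristic functions at $\xi$ gives $\dtv(U_p,U_p+\xi^{-1}H_p(Z))\ge c|\Phi_p(\xi)|$. So both exponents in Theorem \ref{t:cw} are optimal. \qed

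\end{document}
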